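\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary proof of monotonicity in a half space]
{An elementary proof of monotonicity for fractional semilinear equations in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative, nontrivial solutions of
$$\Ds u=f(u)$$
in a half space, with zero exterior data and $f$ locally Lipschitz. Chen, Guo and Wu proved that if $f(0)\ge0$ and $u$ is bounded on every slab, then $\partial u/\partial x_n>0$.

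We give a short, self-contained proof of their theorem. It needs no interior or boundary regularity estimates, no limiting equations and no Hopf lemma. The point is that, in the method of moving planes, the inequalities already obtained control the next reflection in $L^1$. The only other tool is a lemma proved in a few lines with a bump function.

A change in one step of the proof shows that the hypothesis $f(0)\ge0$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Dirichlet problem
\begin{equation}\label{main}
\begin{cases}
\Ds u=f(u) & \text{in } \R^n_+,\\
u=0 & \text{in } \R^n\setminus\R^n_+,
\end{cases}
\end{equation}
where $n\ge1$, $0<s<1$ and $\R^n_+=\{x=(x',x_n): x_n>0\}$. We write
\[
\Ds u(x)=\mathrm{P.V.}\int_{\R^n}\bigl(u(x)-u(y)\bigr)K(x-y)\,dy,
\qquad K(y)=|y|^{-n-2s},
\]
the usual positive normalizing constant being absorbed into $f$. This expression makes sense when $u$ is $C^{1,1}$ near $x$ and belongs to
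\[
\mathcal L_{2s}=\Bigl\{u\in L^1_{loc}(\R^n):
\int_{\R^n}\frac{|u(y)|}{1+|y|^{n+2s}}\,dy<\infty\Bigr\}.
\]
The question is whether nonnegative solutions must increase with $x_n$.

For $s=1$ and $f(0)\ge0$, monotonicity goes back to Dancer \cite{D} and to Berestycki, Caffarelli and Nirenberg \cite{BCN}. Farina \cite{F} treats locally Lipschitz $f$ and solutions that are bounded only on slabs.

For $0<s<1$, power nonlinearities were studied by Quaas and Xia \cite{QX} and by Chen, Fang and Yang \cite{CFY}, and a class of nondecreasing nonlinearities by Fall and Weth \cite{FW}. Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} proved the monotonicity of bounded solutions for every $f\in C^1$, and Barrios, Garc\'ia-Meli\'an and Quaas \cite{BGQ} extended this to locally Lipschitz $f$. Recently Chen, Guo and Wu \cite{CGW} replaced global boundedness by the following condition.

\medskip
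\textbf{(BDS)} For each $\lambda>0$, $u$ is bounded in $\Omega_\lambda=\{x:0<x_n<\lambda\}$.
\medskip

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{CGW}}]\label{thA}
Let $f\in C^{0,1}_{loc}([0,\infty))$ with $f(0)\ge0$. If $u\in C^{1,1}_{loc}(\R^n_+)\cap\mathcal L_{2s}$ solves \eqref{main}, $u\ge0$, $u\not\equiv0$, and \textbf{(BDS)} holds, then
\[
\frac{\partial u}{\partial x_n}>0\quad\text{in }\R^n_+ .
\]
\end{theorem}

The proof in \cite{CGW} rests on a boundary H\"older estimate, obtained by iterating bounds on a Poisson integral, and on a narrow region principle for unions of slabs. These are combined with interior regularity estimates, the Harnack inequality, two passages to a limiting equation, strong maximum principles and a Hopf lemma. Here Lemma~\ref{touch} below is the only auxiliary result, and no theorem from the literature is used.

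A variant of one step gives more.

\begin{theorem}\label{thB}
Theorem~\ref{thA} remains true without the assumption $f(0)\ge0$.
\end{theorem}

\begin{remark}
We assume neither $n\ge2s$ nor the continuity of $u$ at $\partial\R^n_+$. A solution that is uniformly continuous in $\overline{\R^n_+}$ satisfies \textbf{(BDS)}, so the second monotonicity result of Chen, Guo and Wu \cite[Theorem 1.3]{CGW} is also covered.

For bounded solutions, Theorem~\ref{thB} is contained in \cite{BDGQ,BGQ}. Under \textbf{(BDS)} it is new to our knowledge. It fails for $s=1$, where $1-\cos x_n$ solves $-\Delta u=u-1$.
\end{remark}

We use the method of moving planes in its direct form (see \cite{FeW,CLL}), with the notation
\[
\Sigma_\lambda=\{x\in\R^n:x_n<\lambda\},\qquad
x^\lambda=(x',2\lambda-x_n),\qquad
w_\lambda(x)=u(x^\lambda)-u(x).
\]
Thus $w_\lambda(x^\lambda)=-w_\lambda(x)$. Moreover,
\begin{equation}\label{refl}
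|x-y^\lambda|^2-|x-y|^2=4(\lambda-x_n)(\lambda-y_n),
\end{equation}
so that $K(x-y)>K(x-y^\lambda)$ for $x,y\in\Sigma_\lambda$. We write $t^\pm=\max\{\pm t,0\}$, and $\chi_E$ is the characteristic function of $E$.

The following lemma will be applied three times: to $w_\lambda$, to $u$, and to the difference quotients of $u$.

\begin{lemma}[Touching lemma]\label{touch}
Let $v\in C^{1,1}_{loc}(B_r(z))\cap\mathcal L_{2s}$ be nonnegative in $\R^n$.

{\rm(a)} There is a point $x\in B_r(z)$ such that $v(x)\le v(z)$ and
\begin{equation}\label{eq-touch}
\int_{\R^n}\bigl(v(y)-v(z)\bigr)^+K(x-y)\,dy\le-\Ds v(x)+A\,r^{-2s}v(z),
\end{equation}
where $A>0$ depends only on $n$ and $s$.

{\rm(b)} If $\Ds v\ge-Lv$ in $B_r(z)$ for some $L\ge0$, then for every $R>0$,
\[
\int_{B_R(z)}v\le C(n,s,L,r,R)\,v(z).
\]
\end{lemma}

Here is the idea of the proof of Theorem~\ref{thA}. Suppose that the planes stop at $\lambda_0$, and that $w_\lambda$ has infimum $-m<0$ in $\Sigma_\lambda$ for some $\lambda$ slightly above $\lambda_0$. The lemma produces a ball of fixed radius on which the integral of $w_\lambda^-$ is at least $cm$, while the integral of $u$ over the doubled ball is at most $Cm$. Now let $h=2(\lambda-\lambda_0)$. For $y\in\Sigma_\lambda$, both $y$ and $y^\lambda$ are reflections of $y-he_n$ in planes that have already been reached. Therefore
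\[
w_\lambda^-(y)\le u(y)-u(y-he_n).
\]
Integrating against a cut-off function gives $cm\le Chm$, which is false for small $h$. This observation takes the place of all regularity estimates, and we have not seen it used in this problem before.

\begin{remark}
The other ingredients have known sources. Lemma~\ref{touch}(b) is the nonlocal weak Harnack inequality. The proof of the lemma is the bump function argument of Silvestre \cite{S}, essentially in the form given by Ros-Oton and Serra \cite[Theorem 2.2]{RS}. Perturbing $w_\lambda$ near an almost minimum point, by a bump scaled to the distance from $\partial\Omega_\lambda$, is done in \cite[Section 4]{CGW}. Our bound on the integral of $u$ is a linear version of the two successive ``averaging effects'' used there. Passing from a bound on $\Ds$ at an extremum to an integral bound is the device of C\'ordoba and C\'ordoba \cite{CC} and of Constantin and Vicol \cite{CV}. Finally, in Theorem~\ref{thB} we eliminate $f(0)$ by differentiating in $x_n$ above the slab, which makes quantitative an argument from \cite[Section 4]{BDGQ}.
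\end{remark}

Section~\ref{sec-touch} contains the proof of Lemma~\ref{touch}, and Section~\ref{sec-mono} those of Theorems~\ref{thA} and~\ref{thB}.

\section{The touching lemma}\label{sec-touch}

Fix $\eta\in C_c^\infty(B_1(0))$ with $0\le\eta\le1$ and $\eta(0)=1$, and let $A=\sup|\Ds\eta|$.

\begin{proof}[Proof of Lemma~\ref{touch}]
(a) The function
\[
V(y)=v(y)-v(z)\,\eta\Bigl(\frac{y-z}{r}\Bigr)
\]
is continuous in $B_r(z)$, vanishes at $z$, and is nonnegative outside a compact subset of $B_r(z)$. So it attains its minimum over $\R^n$ at some $x\in B_r(z)$, and $V(x)\le0$. It follows that $v(x)\le v(z)$, and that $V(y)-V(x)\ge(v(y)-v(z))^+$ for all $y$. Hence
\[
\int_{\R^n}\bigl(v(y)-v(z)\bigr)^+K(x-y)\,dy\le-\Ds V(x)\le-\Ds v(x)+A\,r^{-2s}v(z).
\]

(b) We have $-\Ds v(x)\le Lv(x)\le Lv(z)$, and $K(x-y)\ge(R+r)^{-n-2s}$ for $y\in B_R(z)$. So \eqref{eq-touch} gives
\[
\int_{B_R(z)}\bigl(v(y)-v(z)\bigr)\,dy\le(R+r)^{n+2s}\bigl(L+Ar^{-2s}\bigr)v(z).\qedhere
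\]
\end{proof}

\section{Monotonicity}\label{sec-mono}

\begin{proof}[Proof of Theorem~\ref{thA}]
We first show that $u$ is nondecreasing in $x_n$, and then that its derivative does not vanish.

\medskip
\emph{Step 1.} For $\mu\le0$ we have $u=0$, and hence $w_\mu\ge0$, in $\Sigma_\mu$. Thus
\[
\lambda_0=\sup\{\lambda: w_\mu\ge0\text{ in }\Sigma_\mu\text{ for all }\mu\le\lambda\}
\]
lies in $[0,\infty]$. We claim that $\lambda_0=\infty$.

Suppose not. For $y\in\Sigma_{\lambda_0}$ the point $y^{\lambda_0}$ lies in $\R^n_+$, where $u$ is continuous. So we may let $\mu\uparrow\lambda_0$, and obtain
\begin{equation}\label{known}
w_\mu\ge0\ \text{ in }\Sigma_\mu\quad\text{for all }\mu\le\lambda_0 .
\end{equation}
Consequently there are $\lambda\in(\lambda_0,\lambda_0+1)$, arbitrarily close to $\lambda_0$, for which
\[
m:=-\inf_{\Sigma_\lambda}w_\lambda>0 .
\]
Take such a $\lambda$, and put
\[
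w=w_\lambda,\qquad g=w^-\chi_{\Sigma_\lambda}.
\]
Since $0\le g\le u$, the function $g$ vanishes outside $\Omega_\lambda$, and $m=\sup g$ is finite by \textbf{(BDS)}.

Let $L>0$ be a Lipschitz constant of $f$ on $[0,\sup_{\Omega_{2\lambda_0+6}}u]$. Below, $c$ and $C$ denote positive constants that depend only on $n,s,\lambda_0,L$. In particular they do not depend on $\lambda$.

\medskip
(i) \emph{A lower bound for the integral of $g$.} Set
\[
a=\frac12\int_{\{y_n>3\}}K(y)\,dy,\qquad
\varepsilon=\min\Bigl\{\frac12,\frac{a}{2A}\Bigr\}.
\]
The function $v=m+w\chi_{\Sigma_\lambda}$ belongs to $C^{1,1}_{loc}(\Omega_\lambda)\cap\mathcal L_{2s}$, has infimum $0$, and is at least $m$ outside $\Omega_\lambda$. Choose $z\in\Omega_\lambda$ with $v(z)\le\varepsilon m$, let $r=\frac12\dist(z,\partial\Omega_\lambda)$, and let $x\in B_r(z)$ be the point given by Lemma~\ref{touch}(a). We compute the two sides of \eqref{eq-touch}.

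Since $0\le v(x)\le v(z)$, we have $|w(x)|\le m$. The antisymmetry of $w$ and the equation give
\begin{align*}
-\Ds v(x)&=f(u(x))-f(u(x^\lambda))+\int_{\Sigma_\lambda}w(y)K(x-y^\lambda)\,dy\\
&\le Lm+\int_{\Sigma_\lambda}w^+(y)K(x-y^\lambda)\,dy .
\end{align*}
On the other side,
\[
\bigl(v-v(z)\bigr)^+\ge\Bigl(v-\frac m2\Bigr)^+=\Bigl(\frac m2-g\Bigr)^++w^+\chi_{\Sigma_\lambda}.
\]
Therefore \eqref{eq-touch} yields $I+J\le Lm+A\varepsilon m\,r^{-2s}$, where
\begin{align*}
I&=\int_{\R^n}\Bigl(\frac m2-g(y)\Bigr)^+K(x-y)\,dy\ \ge0,\\
J&=\int_{\Sigma_\lambda}w^+(y)\bigl[K(x-y)-K(x-y^\lambda)\bigr]\,dy\ \ge0 .
\end{align*}
The function $g$ vanishes on a half space at distance less than $3r$ from $x$, so $I\ge am\,r^{-2s}$. By the choice of $\varepsilon$, the term $A\varepsilon m\,r^{-2s}$ is then at most $I/2$. We conclude that
\begin{equation}\label{IJ}
I+J\le2Lm\qquad\text{and}\qquad r^{2s}\ge\frac a{2L}.
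\end{equation}

Fix $\rho=\rho(n,s,L)>0$ such that $(2\rho)^{2s}\le a/(2L)$ and $8L\rho^{2s}\le|B_1|$. Then $2\rho\le r$, so $B_{2\rho}(x)\subset\Omega_\lambda$. Also
\[
\int_{B_\rho(x)}\Bigl(\frac m2-g\Bigr)\le\rho^{n+2s}I\le\frac m4|B_\rho|,
\]
that is,
\begin{equation}\label{lower}
\int_{B_\rho(x)}g\ge\frac m4|B_\rho| .
\end{equation}

\medskip
(ii) \emph{An upper bound for the integral of $u$.} Let $D=B_1((x',-2))$. For $y\in D$ we have $w(y)=u(y^\lambda)$ and $|x-y|\le\lambda_0+4$, and the right side of \eqref{refl} is at least $8\rho$. Hence $K(x-y)-K(x-y^\lambda)\ge c$ on $D$, and by \eqref{IJ},
\[
c\int_Du(y^\lambda)\,dy\le J\le2Lm .
\]
So $u(p)\le Cm$ at some point $p\in B_1((x',2\lambda+2))$. In $B_1(p)\subset\Omega_{2\lambda_0+6}$ we have
\[
\Ds u\ge f(0)-Lu\ge-Lu .
\]
Since $B_{2\rho}(x)\subset B_{2\lambda_0+5}(p)$, Lemma~\ref{touch}(b) gives
\begin{equation}\label{upper}
\int_{B_{2\rho}(x)}u\le Cm .
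\end{equation}

\medskip
(iii) \emph{Comparison of the two bounds.} Let $h=2(\lambda-\lambda_0)$. Given $y\in\Sigma_\lambda$, put $\mu=y_n-h/2$. Then $\mu<\lambda_0$, $y-he_n\in\Sigma_\mu$, and
\[
(y-he_n)^\mu=y,\qquad(y-he_n)^{\lambda_0}=y^\lambda .
\]
By \eqref{known}, both $u(y)$ and $u(y^\lambda)$ are at least $u(y-he_n)$. Thus
\begin{equation}\label{key}
g(y)=u(y)-\min\{u(y),u(y^\lambda)\}\le u(y)-u(y-he_n),\qquad y\in\Sigma_\lambda .
\end{equation}
Take a function $\zeta$ with Lipschitz constant $1/\rho$ and $\chi_{B_\rho(x)}\le\zeta\le\chi_{B_{2\rho}(x)}$. By \eqref{lower}, \eqref{key} and \eqref{upper},
\begin{align*}
\frac m4|B_\rho|\le\int_{\R^n}g\,\zeta
&\le\int_{\R^n}u(y)\bigl[\zeta(y)-\zeta(y+he_n)\bigr]\,dy\\
&\le\frac h\rho\int_{B_{2\rho}(x)}u\le Chm .
\end{align*}
Dividing by $m$ we get $\lambda-\lambda_0\ge c$. This is a contradiction, because $\lambda$ can be taken arbitrarily close to $\lambda_0$. Hence $\lambda_0=\infty$, which means that $u$ is nondecreasing in $x_n$ on all of $\R^n$.

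\medskip
\emph{Step 2.} Suppose that $\partial_{x_n}u(z)=0$ at some $z\in\R^n_+$. For $0<h<1$, the function
\[
v_h(y)=\frac{u(y+he_n)-u(y)}h
\]
is nonnegative in $\R^n$ by Step 1. It satisfies $\Ds v_h\ge-L'v_h$ in $B_{z_n}(z)$, where $L'$ is a Lipschitz constant of $f$ on $[0,\sup_{\Omega_{2z_n+1}}u]$. By Lemma~\ref{touch}(b), for every $R>0$,
\[
\int_{B_R(z)}v_h\le C(n,s,L',z_n,R)\,v_h(z)\to0\quad\text{as }h\to0 .
\]
So $\partial_{x_n}u=0$ in the sense of distributions on $\R^n$. Since $u$ vanishes for $x_n\le0$ and is continuous in $\R^n_+$, this forces $u\equiv0$, contrary to our assumption. Therefore $\partial_{x_n}u>0$ in $\R^n_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
The sign of $f(0)$ was used only in part (ii), to deduce \eqref{upper} from $J\le2Lm$. We keep the notation of Step 1 and make this deduction in another way. After a horizontal translation we may assume $x'=0$. Put
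\[
H=2\lambda_0+2,\qquad\omega(y)=y_n|y|^{-n-2s-2}.
\]
If $y_n>H$, then $w(y^\lambda)=u(y)$ and $|x-y|\le|y|$, and \eqref{refl} gives $|x-y|^2-|x-y^\lambda|^2\ge4\rho y_n$. By the mean value theorem for $t\mapsto t^{-(n+2s)/2}$, we get $K(x-y^\lambda)-K(x-y)\ge c\,\omega(y)$. Replacing $y$ by $y^\lambda$ in the integral $J$, we find
\begin{equation}\label{tail}
\int_{\{y_n>H\}}u\,\omega\le CJ\le Cm .
\end{equation}

Let $\psi(y)=\eta(y-(H+2)e_n)$, $\phi=\partial_{y_n}\psi$ and $\Phi=\Ds\phi$. The function $\Phi$ is bounded and continuous. For $y\notin\supp\psi$, an integration by parts gives
\[
\Phi(y)=(n+2s)\int_{\R^n}\psi(\xi)\,\frac{y_n-\xi_n}{|y-\xi|^{n+2s+2}}\,d\xi .
\]
It follows that
\[
\Phi<0\ \text{ in }\{y_n\le H\},\qquad|\Phi|+L|\phi|\le C\omega\ \text{ in }\{y_n>H\}.
\]
In particular $\Phi\le-c$ on the fixed compact set $\{|y'|\le2\rho,\ 0\le y_n\le H\}$, which contains $B_{2\rho}(x)$.

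We now test the equation with $\phi$. Since $\int\phi=0$ and $\supp\phi\subset\Omega_{2\lambda_0+6}$,
\[
\int_{\R^n}u\,\Phi=\int_{\R^n_+}\phi\,\Ds u=\int_{\R^n_+}\phi\,\bigl(f(u)-f(0)\bigr)\ge-L\int_{\R^n}u\,|\phi| .
\]
To justify the first equality, replace $K$ by $K\chi_{\{|y|>\delta\}}$ and use Fubini's theorem. One can then let $\delta\to0$ by dominated convergence: uniformly in $\delta$, the truncated operator applied to $u$ is bounded on $\supp\phi$, and applied to $\phi$ it is $O((1+|y|)^{-n-2s})$.

Splitting $\int u\,\Phi$ at height $H$ and using \eqref{tail}, we obtain
\[
c\int_{B_{2\rho}(x)}u\le-\int_{\{y_n\le H\}}u\,\Phi
\le\int_{\{y_n>H\}}u\,\bigl(|\Phi|+L|\phi|\bigr)\le Cm .
\]
This is \eqref{upper}, and the rest of the proof of Theorem~\ref{thA} is unchanged.
\end{proof}

\end{document}
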